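\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{url}

\newtheorem{observation}{Observation}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Drawing Planar Graphs on a Prescribed Point Set\\
of Near-Linear Size and Polynomial Area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of choosing, in advance, a small set of points on which
every $n$-vertex planar graph has a straight-line drawing without crossings.
The integer grid is such a universal point set. It has polynomial area but
quadratically many points. A recent construction of Gordon has only
$n^{1+o(1)}$ points, but its area is exponential. We show that few points and
small area can be had together: for every $\varepsilon>0$, there is a universal
set of $O(n^{1+\varepsilon})$ points in an integer grid of polynomial size. In
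addition, $n^{1+o(1)}$ points suffice as soon as the number of bits per
coordinate exceeds $\log n$ by any unbounded factor. To our knowledge, no
universal set with $o(n^2)$ points and polynomial area was known before.
\end{abstract}

\section{Introduction}

Two kinds of control over a straight-line drawing have been sought since the
beginnings of graph drawing. One would like to say beforehand where the
vertices may go, and one would like their coordinates to be short. Methods that
give the first kind of control tend to lose the second. Our interest is in
\emph{universal point sets}: sets $U$ in the plane such that every planar graph
with $n$ vertices has a crossing-free straight-line drawing with its vertices
at distinct points of $U$. We ask how few points $U$ can have if it must fit in
an integer grid of polynomial area.

\subsection{Related Prior Work}

Tutte~\cite{tutte} shows that the outer face of a drawing can be prescribed,
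but his drawings may have exponential area. Chambers, Eppstein, Goodrich and
L\"offler~\cite{cegl} prove that a prescribed convex outer face is compatible
with polynomial area. They divide the graph along \emph{rivers}, a notion taken
from Duncan, Goodrich and Kobourov~\cite{dgk}, whose two banks can be drawn
independently. The positions of their interior vertices depend on the graph.

The problem of prescribing the candidate positions of all vertices is
Problem~45 of The Open Problems Project~\cite{topp}. The grid drawings of
de~Fraysseix, Pach and Pollack~\cite{dpp} and Schnyder~\cite{schnyder} give
universal sets of $O(n^2)$ points, and Brandenburg~\cite{brandenburg} reduces
the count to $4n^2/9+O(n)$ grid points. The best published lower bound is
$(1.293-o(1))n$~\cite{sss}. A full rectangular grid must have quadratic size to
be universal~\cite{dlt}, and so must a uniformly random set~\cite{ccc}.

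Later progress has relied on stretching one coordinate exponentially. In this
way Fulek and T\'oth~\cite{ft} obtain $O(n^{3/2}\log n)$ points for planar
$3$-trees, and Bannister, Cheng, Devanny and Eppstein~\cite{bcde} obtain
$n^2/4-\Theta(n)$ points for all planar graphs. Building on the latter paper,
Gordon~\cite{gordon} recently broke the quadratic barrier with a universal set
of $n\,2^{O(\sqrt{\log n})}$ points. As he notes, the result bounds only the
number of points. His set of $N$ points has ordinates as large as $N^N$, so a
single coordinate takes more bits to write down than the whole graph.

\subsection{Our Results}

We show that for every $\varepsilon\in(0,1]$ there is a universal set of
$O(n^{1+\varepsilon})$ points in an $n^c\times n^c$ grid, where
$c=2^{O(1/\varepsilon^2)}$. This is one end of a trade-off. For every integer
$h$ with $1\le h\le\log n$, we construct a universal set of
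\[
 n\,2^{O(\sqrt{h\log n})}\ \text{ points, with }\
 O(n^{2/h}\log n)\ \text{ bits per coordinate.}
\]
The sets are explicit: they are obtained by iterating a fixed collection of
affine maps. For triangulations, the outer face can be prescribed as well.

We use the constructions of~\cite{bcde,gordon}, but only to draw an auxiliary
graph whose size is constant when $\varepsilon$ is fixed. Our contribution is a
decomposition of planar graphs, and a matching geometric invariant, that allow
this constant-size drawing to be substituted into itself at a constant cost in
area per round.

\section{Preliminaries}

In this section we define the objects on which our recursion works, and we
recall three known tools. We include their proofs, since we need them in a
particular form. Graphs are simple, and logarithms are to base two. A
\emph{drawing} places the vertices at distinct points and the edges on
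segments, so that edges meet other edges and vertices only at shared endpoints.

\subsection{Patches}

A \emph{fragment} is a graph embedded in the interior of a closed topological
disk, together with some \emph{stubs}. A stub is a curve from a vertex to the
boundary of the disk, crossing no edge or other stub. A list of stubs is
\emph{tidy} if the stubs of each vertex are consecutive in the list.

A \emph{patch} is a fragment whose clockwise sequence of stubs is divided into
three tidy lists, possibly empty. These are its \emph{north}, \emph{east} and
\emph{south sides}, in that order. A vertex with a stub on a side is a
\emph{terminal} of that side. By tidiness, the terminals of each side are
linearly ordered. A vertex may be a terminal of several sides. Any planar graph
is a patch with no stubs.

\subsection{Arc Forests}\label{sec:arc}

Write an ordered rooted forest on $n$ vertices as a balanced word of brackets,
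at positions $1,\dots,2n$. Let $\ell(v)$ and $r(v)$ be the positions of the
opening and closing brackets of $v$. We regard the roots as siblings. An
\emph{arc} is a pair of one of the forms
\[
 (r(u),\ell(v))\ \text{ with } r(u)<\ell(v),\qquad (0,\ell(v)),\qquad
 (r(u),2n+1).
\]
It is a \emph{right arc} of $u$ and a \emph{left arc} of $v$. It \emph{covers}
the positions strictly between its ends. Arcs $(i,j)$ and $(i',j')$
\emph{interleave} if $i<i'<j<j'$. An \emph{arc forest} is an ordered forest with
a set of arcs, no two of which interleave.

An arc forest has the following \emph{picture}. Put the positions on a
horizontal line. Represent each vertex by the lower semicircle joining its
brackets, and each arc by an upper semicircle. From the lowest point of each
vertex, draw a segment straight down to its parent, or a downward ray if it is
a root. Contracting each lower semicircle to a point turns the picture into a
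patch. Its edges are the forest edges and the arcs between brackets. Its north
stubs are the arcs $(0,\ell(v))$, by increasing $\ell(v)$. Its east stubs are
the arcs $(r(u),2n+1)$, by increasing $r(u)$. Its south stubs are the rays of
the roots, from right to left. The clockwise order around a vertex is
\begin{quote}
(R)\quad the parent edge or south stub; the left arcs, from shortest to
longest; the child edges, from left to right; the right arcs, from longest to
shortest.
\end{quote}

The next lemma is the bracket encoding of a canonical ordering; compare
\cite{cghkl,bcde}.

\begin{lemma}\label{lem:encode}
For every patch $H$ there is an arc forest $G$ on the same vertices such that
every edge of $H$ is an edge of $G$, the terminal list of each side of $H$ is a
subsequence of that of $G$, and consecutive siblings of $G$ are joined by arcs.
\end{lemma}

\begin{proof}
Surround $H$ by a triangle $N,E,S$, in clockwise order. Join each corner to the
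terminals of the corresponding side, and add edges to obtain a maximal plane
graph with this outer triangle. By~\cite{dpp}, this graph can be built from the
edge $SE$ by adding one vertex at a time, with $N$ last, in the following way.
The outer boundary always consists of $SE$ and a path from $S$ to $E$, the
\emph{contour}. Each new vertex $v$ lies in the outer face, and its earlier
neighbors form a subpath $c_i,\dots,c_j$ of the contour, with $i<j$.

We build a word between two end markers, which serve as the opening brackets of
$S$ and $E$. When $v\ne N$ is added, insert its two brackets just after the
opening bracket of $c_i$. Add arcs from its closing bracket to the opening
brackets of $c_{i+1},\dots,c_j$. By induction, the opening brackets of the
contour occur in contour order, and no arc covers any of them. So no old arc
covers an end of a new arc, and no arcs interleave. For the same reason, at the
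end we may add an arc from the left marker to each neighbor of $N$ other than
$S$ and $E$.

Among the vertices of $H$, the neighbors of $N$, $E$ and $S$ are now the north,
east and south terminals. Those of $N$ appear in contour order. Among the
neighbors of $E$, or of $S$, one that was added later is nearer to $N$ in the
rotation at that corner, and it closes earlier in the word. So all three orders
are correct. Finally, an arc between consecutive siblings covers no position,
so we may add any that are missing.
\end{proof}

\subsection{Intervals and Stretched Drawings}

An ordered forest is \emph{represented} by intervals, one per vertex, if their
endpoints are distinct and occur in the same order as the brackets. The
following lemma and its proof are Gordon's; we use a simpler radius function.

\begin{lemma}[\cite{gordon}]\label{lem:intervals}
For $m\ge2$ there is a family of $M=m\,2^{O(\sqrt{\log m})}$ intervals, whose
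endpoints are $1,\dots,2M$, that contains a representation of every ordered
forest with at most $m$ vertices.
\end{lemma}

\begin{proof}
Let $\gamma=1/\sqrt{\log m}$, $\sigma=4^{-1/\gamma}$, $C=1/(\gamma\sigma)$ and
$F(t)=Ct^{1+\gamma}$. Let $c_t$ be the largest power of two not exceeding $t$.
A \emph{$t$-interval} has radius $F(t)$ and its midpoint in $c_t\mathbb Z$. We
show by induction that every tree has a representation in which a vertex whose
subtree has size $s$ gets an $s$-interval.

Let the tree have size $t$, and center its root at $0$. The representation of a
child subtree of size $a$ can be translated by any multiple of $c_a$. So it
fits strictly to either side of any given point, within a length of
$a(2Ca^\gamma+1)$. If some child subtree has size $b>(1-\sigma)t$, center it at
$0$. Every other one has $a^\gamma\le t^\gamma/4$ and needs length at most
$aCt^\gamma$. These lengths sum to less than $F(t)-F(b)$, so the other subtrees
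fit on their respective sides. Otherwise, every child subtree has
$a^\gamma\le(1-\gamma\sigma)t^\gamma$ and needs length at most $2aCt^\gamma$.
These lengths sum to less than $2F(t)$, so the subtrees fit side by side.

A forest becomes a tree when we add a root. So it suffices to take all
$t$-intervals with $t\le m+1$ and midpoint in $[-F(m+1),F(m+1)]$. There are
$O(F(m+1)\log m)$ of them. Break ties between endpoints arbitrarily, and
replace the endpoints by their ranks.
\end{proof}

A point set is \emph{stretched} if its abscissas are distinct, its ordinates
are distinct, and the highest of any three points lies strictly above the line
through the other two. Apart from the rays, the next lemma is due to Bannister
{\it et al.}~\cite{bcde}.

\begin{lemma}\label{lem:stretch}
Place the vertices of an arc forest on a stretched set so that $x$ increases
with $\ell$ and $y$ decreases with $r$. Draw the edges as segments, and draw
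the north, east and south stubs as rays going up, right and down. Then these
segments and rays meet each other, and the vertices, only at shared endpoints.
Their clockwise order at each vertex is~{\rm(R)}.
\end{lemma}

\begin{proof}
Seen from $v$, its ancestors lie to the lower left and its descendants to the
upper right. Vertices that close before $v$ opens lie to the upper left, and
those that open after $v$ closes lie to the lower right. As the set is
stretched, the higher of two points in the same upper quadrant is seen at a
steeper angle. Of two points to the lower right, the one with smaller abscissa
is seen at a steeper angle. This gives (R). No three points are collinear, so
no segment or ray passes through a vertex.

Let $ab$ be an edge with $\ell(a)<\ell(v)<\ell(b)$. It passes below $v$ exactly
when $v$ is the highest of the three. If $ab$ is a forest edge, then $v$ is a
descendant of $a$ that closes before $b$ opens, so $v$ is the highest. If $ab$
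is an arc, then $a$ is higher than $b$, and $v$ is higher than $a$ exactly when
it is a descendant of $a$. Thus either $ab$ passes below $v$ and $v$ is not a
root, or $ab$ passes above $v$ and is an arc covering $\ell(v)$. It follows
that no edge crosses a north or south ray.

Suppose edges $ab$ and $cd$ cross, where $d$ is the highest endpoint and
$\ell(a)<\ell(b)$. Then $d$ is above the line $ab$, so $c$ is below it. Also,
$d$ is above the lines $ca$ and $cb$, so the line $cd$ separates $a$ from $b$
only if $\ell(a)<\ell(c)<\ell(b)$. Hence $ab$ is an arc and
$r(d)<r(a)<\ell(c)<\ell(b)$. Then $cd$ is an arc that interleaves with it, a
contradiction.

Finally, consider an east ray at $u$. If it crosses an edge $ab$, with $a$
higher and $b$ lower than $u$, then $b$ is to the right of $u$, because $a$ is
above the line $bu$. So $r(a)<r(u)<\ell(b)$, and $ab$ is an arc that
interleaves with $(r(u),2n+1)$. If it crosses a north ray at $v$, then
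$r(u)<\ell(v)$, and these two arcs interleave. If it crosses a south ray at
$v$, then $v$ is a descendant of $u$ and not a root. All three cases are
impossible.
\end{proof}

\section{Drawing a Graph on a Given Point Set}

We now state the invariant of the recursion and describe the construction.

\subsection{The Problem}

Fix an integer $K\ge2$. In Section~\ref{sec:place} we choose a number
$\eta\in(0,1)$ that depends only on $K$. To the three sides of a patch we
assign the cones
\[
 C_N=\{(x,y):y\ge|x|\},\qquad C_E=\{(x,y):|y|\le\eta x\},\qquad C_S=-C_N .
\]
The \emph{cone of} a terminal $v$ of side $s$ is $v+C_s$. A drawing of the
graph of a patch in $[-1,1]^2$ is \emph{good} when:
\begin{enumerate}
\item[(G1)] The cone of each terminal meets the drawing only at its apex.
\item[(G2)] Two cones that belong to different sides meet at most in a common
apex.
\item[(G3)] Taken in order, the north terminals have increasing abscissas, the
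east terminals have decreasing ordinates, and the south terminals have
decreasing abscissas.
\end{enumerate}
Our goal is to construct small sets $U_j$ on which every patch with at most
$K^j$ vertices has a good drawing. In Lemma~\ref{lem:encode}, a good drawing of
$G$ restricts to a good drawing of $H$.

\begin{observation}\label{obs:right}
In a good drawing, let $v$ precede $v'$ among the terminals of side $s$. For
every nonzero $d\in C_s$, the point $v'$ lies strictly to the right of the
directed line through $v$ with direction $d$.
\end{observation}

\begin{proof}
By (G3), this holds for the central direction of $C_s$. By (G1), $v'-v$ is in
neither $C_s$ nor $-C_s$, so it continues to hold as $d$ turns within $C_s$.
\end{proof}

\subsection{The Main Idea}

We use divide-and-conquer. We cut a patch into $O(K)$ pieces, each smaller by a
factor of $K$. Contracting the pieces gives a small graph, which we draw on a
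stretched set of $K^{1+o(1)}$ points. We then replace each point by a tiny
recursive drawing of its piece. The stretching is exponential only in $K$.

The difficulty is that a piece must fit its surroundings. The directions to its
neighbors depend on the graph, and we cannot afford a separate copy of the
recursive point set for every choice of directions. We deal with this by
flattening each copy along an axis. Its north and south cones then become
almost half-planes, so one copy serves all neighbors on either side of the
axis. The east cone becomes very narrow. We can use it only for a single
neighbor whose position is known in advance.

So the decomposition must produce only two sorts of pieces. A \emph{trunk}
needs just the two wide cones. A \emph{bush} needs all three, but its east side
leads only to one trunk, and we put it at a position determined by that trunk.
By analogy with~\cite{dgk,cegl}, we call the set of edges between two pieces a
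\emph{river}. We will make both banks of every river tidy, so that the two
pieces can be drawn independently.

\subsection{Splitting a Problem}

Let $G$ be an arc forest with at most $Km$ vertices, in which consecutive
siblings are joined by arcs. We begin with a standard partition of its forest.
A \emph{grove} is the union of the subtrees of some consecutive siblings. For a
vertex $u$ and a vertex $z$ in its subtree, possibly $u$ itself, the
\emph{stem} $(u,z)$ is the subtree of $u$ with the proper descendants of $z$
removed. The brackets of this stem fill the two ranges $I=[\ell(u),\ell(z)]$
and $J=[r(z),r(u)]$.

\begin{lemma}\label{lem:parts}
The vertices of $G$ can be partitioned into at most $14K$ stems and groves,
each with at most $m$ vertices.
\end{lemma}

\begin{proof}
Cut the word into at most $2K$ blocks of at most $m$ brackets. For each cut,
mark the deepest vertex whose brackets enclose it, if there is one. Close the
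marked set under lowest common ancestors. Fewer than $4K$ vertices are marked.

For each marked $z$, climb from $z$ for as long as the parent exists and is
unmarked, and let $u$ be the vertex reached. By closure, every marked vertex in
the subtree of $u$ is in the subtree of $z$. Hence the stems $(u,z)$ are
disjoint, and no cut falls inside their ranges $I$ and $J$. Each such stem has
at most $2m$ brackets, and so at most $m$ vertices.

The remaining brackets form at most $8K$ maximal runs. Each run is a sequence
of sibling subtrees without marked vertices, so cuts fall only between these
subtrees. Splitting the runs at the cuts gives at most $10K$ groves, each
within one block.
\end{proof}

Call these stems and groves the \emph{parts}. The parent of the roots of a
part, if it exists, is the vertex $z$ of a stem. Thus the parts form an ordered
forest.

In the picture of $G$, the parts occupy disjoint disks. Enlarge each range of
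brackets by $1/3$ at both ends. For a grove, take the round disk that has its
range as a diameter. For a stem, take the upper half-disks over $I$ and $J$,
joined below the line by the band between two nested semicircles. An arc from
$I$ to $J$ leaves this disk and enters it again. Every other edge within a part
stays in its disk. We now cut each part into a trunk and at most two bushes,
omitting bushes that are empty.

\paragraph{Stems.}
The \emph{spine} of a stem $(u,z)$ is the forest path from $u$ to $z$. No arc
joins two of its vertices. Let $w$ be the deepest spine vertex with a left arc
that starts before $I$, or $w=u$ if there is none. The \emph{left bush}
consists of the non-spine vertices whose brackets lie in $I$ after $\ell(w)$.
Symmetrically, let $w'$ be the deepest spine vertex with a right arc that ends
after $J$, or $w'=u$. The \emph{right bush} consists of the non-spine vertices
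whose brackets lie in $J$ before $r(w')$. The other vertices form the trunk.

Every position of $I$ before $\ell(w)$ is covered by an arc that ends at
$\ell(w)$. So an arc that starts at such a position ends no later than
$\ell(w)$, inside the trunk. Left arcs of spine vertices deeper than $w$
therefore come from the left bush. The symmetric statements hold in $J$.
Consequently, the edges and stubs leaving the trunk are, in clockwise order:
\begin{enumerate}
\item the parent edge or south stub of $u$;
\item left arcs that start before $I$, sorted by their ends in
$[\ell(u),\ell(w)]$;
\item edges to the left bush, in order along the spine from $w$ to $z$;
\item the child edges of $z$;
\item edges to the right bush, in order along the spine from $z$ to $w'$;
\item right arcs that end after $J$, sorted by their starts in $[r(w'),r(u)]$.
\end{enumerate}
The lists $1,2,3,4$ and $5,6,1$ are tidy. Indeed, the vertices occur by
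nondecreasing $\ell$ in the first and by nondecreasing $r$ in the second.

Cut the disk along a curve that runs just to the left of the spine from $w$ to
$z$. The curve starts on the boundary just after the stubs of item~2 and ends
just before those of item~4. It crosses exactly the edges of item~3, once each,
and it separates the left bush from the rest. Cut off the right bush in the
same way.

\paragraph{Groves.}
Let $\rho_1,\dots,\rho_k$ be the roots of a grove. Let $\rho_i$ be the last one
with a left arc that starts before the grove, or $i=1$ if there is none. Let
$\rho_j$ be the first one with a right arc that ends after the grove, or $j=k$.
Since arcs do not interleave, $i\le j$. The \emph{spine} is a shortest
left-to-right path from $\rho_i$ to $\rho_j$ that uses arcs between these
roots. It exists because consecutive siblings are joined, and it has no chords.
The proper descendants of the spine vertices form a bush, which we count as a
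left bush. The other vertices form the trunk.

A non-spine vertex of the trunk is covered by a spine arc, by an arc that
enters the grove at $\ell(\rho_i)$, or by an arc that leaves it at $r(\rho_j)$.
Its own arcs stay within the span of that arc. So the edges and stubs leaving
the trunk are, in clockwise order:
\begin{enumerate}
\item the parent edges or south stubs of $\rho_k,\dots,\rho_1$;
\item left arcs that start before the grove, sorted by their ends, which are at
most $\ell(\rho_i)$;
\item edges to the bush, in order along the spine;
\item right arcs that end after the grove, sorted by their starts, which are at
least $r(\rho_j)$.
\end{enumerate}
List~1 is tidy. So is the list $2,3,4$: only $\rho_i$ and $\rho_j$ can occur in
two of these items, and they occur where the items meet. A curve running just
above the spine crosses exactly the edges of item~3. We cut the disk along it.

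\medskip
The trunks and bushes are the \emph{pieces}. Each piece is a fragment, whose
stubs come from the edges and stubs of $G$ that leave it. Arrange the pieces in
an ordered forest $Q$. The trunks are arranged as the parts are, a left bush is
the first child of its trunk, and a right bush is the last child.

We assign each edge between two pieces, and each stub of $G$, to an edge or
stub of $Q$. An edge between a trunk and one of its bushes, or a forest edge
between two parts, is assigned to the corresponding forest edge of $Q$. A south
stub is assigned to the south stub of its piece. What remains are arcs. For
each of them we put into $Q$ the arc from the closing bracket of its first
piece to the opening bracket of its second, keeping an end marker where the arc
has one. Equal arcs are merged. A \emph{river} is the set of everything
assigned to one edge or stub of $Q$. The \emph{parent river} of a piece is the
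river of its parent edge or south stub.

\begin{lemma}\label{lem:quotient}
$Q$ is an arc forest, and the following hold.
\begin{enumerate}
\item[(a)] Around each piece, each river is consecutive, and the rivers follow
the order {\rm(R)} of $Q$.
\item[(b)] A river between two pieces has opposite clockwise orders at its two
ends.
\item[(c)] Each side of $G$ is the concatenation of the rivers of the same side
of $Q$, each in its clockwise order at its piece.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the ends of the arcs of $G$ that are assigned to arcs of $Q$. Within
one range of brackets, arcs that enter from the left end before arcs that leave
to the right start, since they do not interleave. So in the range $I$ of a stem
we see left arcs of the trunk, then left arcs of the left bush, then right arcs
of that bush. In $J$ we see the mirror image. In a grove we see left arcs of
the trunk, left arcs of the bush, right arcs of the bush, and right arcs of the
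trunk. In every case this is the order of the corresponding brackets of $Q$.
The map from these arc ends to positions of $Q$ is therefore weakly increasing.
Hence the arcs of $Q$ go from left to right and do not interleave.

The arcs that enter a piece from the left of its range are nested, and they
appear clockwise from innermost to outermost. Those that leave to the right
appear from outermost to innermost. Around a bush we see its parent river, its
left arcs and its right arcs. With the two lists above, this gives (a), and it
gives (b) and (c) for rivers of arcs. Forest edges into a part run from right
to left around that part and from left to right around its parent. South stubs
also run from right to left. Finally, the river between a trunk and its bush
crosses a single curve common to their two disks, which gives (b) for it.
\end{proof}

\subsection{Fixing a River}

At a bush, the list of left arcs outside the parent river is tidy, and so is
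the list of right arcs, because each vertex has one bracket of each kind. The
parent river may fail to be tidy there. We repair it by moving vertices into
the trunk, much as Chambers {\it et al.}~\cite{cegl} move the regions behind
chords into a river.

\begin{lemma}\label{lem:pockets}
We can move vertices from the bushes to their trunks so that every parent river
is tidy at its bush. Lemma~\ref{lem:quotient} continues to hold with the same
$Q$, and all the lists found to be tidy above remain tidy.
\end{lemma}

\begin{proof}
Suppose a bush vertex $v$ has at least two edges in the parent river. Let $e$
and $e'$ be the first and last of them. Together with the curve between the
bush and the trunk, they bound a region of the bush's disk, the \emph{pocket}
of $v$. By planarity, two pockets are nested or disjoint. A vertex inside a
pocket has no stub outside the parent river.

For each maximal pocket, reroute the curve between $e$ and $e'$. Let it run
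inside the pocket, close along $e$, around $v$, and back along $e'$. This gives
the vertices inside the pocket to the trunk, and it changes no other river. The
edges that now cross the curve between $e$ and $e'$ are exactly the edges of
$v$ that enter the pocket. A vertex whose pocket was not maximal has been
moved. So the river is tidy at the bush.

Consider the tidy list of the trunk that contains this river. Since $G$ is
simple, the edges now strictly between $e$ and $e'$ have distinct trunk
endpoints, which differ from those of $e$ and $e'$. Each such endpoint is
either a moved vertex, or a vertex whose stubs in this list all used to lie
strictly between $e$ and $e'$. Either way, it now occurs just once in the list.
The trunk endpoints of $e$ and $e'$ are also distinct, so no other vertex has
its stubs separated. The list remains tidy.
\end{proof}

Each piece is still contained in a part, so it has at most $m$ vertices.

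\subsection{Placing the Pieces}\label{sec:place}

Take the family of Lemma~\ref{lem:intervals} for forests with $14K$ vertices.
It has $M=K\,2^{O(\sqrt{\log K})}$ members. Replace each member $[a,b]$ by the
\emph{main} interval $[5a,5b]$ and its \emph{left} and \emph{right companions},
$[5a+1,5a+2]$ and $[5b-2,5b-1]$. All endpoints are distinct. Put
\[
 W=10M,\qquad B=2W,\qquad L=B^{W+1},
\]
and map each of the new intervals $[\alpha,\beta]$ to the point
$(\alpha,B^{W-\beta})$. We call these $3M$ points the \emph{scaffold}. A line
through two scaffold points of height at most $y$ stays below $(W+1)y<By$ over
$[0,W]$. So the scaffold is stretched.

A \emph{flag} is a scaffold point $p$ with an integer vector $t$. Its
\emph{axis} is the line through $p$ with direction $t$. For each main point
$p$, of height $y$, we make four flags:
\begin{itemize}
\item the \emph{stem flag} at $p$, with $t=(1,By)$;
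\item the \emph{grove flag} at $p$, with $t=(1,-y)$;
\item a \emph{bush flag} at each of its two companion points $q$, with $t=p-q$.
\end{itemize}
Let $\theta=L^{-4}$ and $\eta=\theta^2$. Write $t^\perp$ for $t$ turned
counterclockwise by a right angle. Define the orientation-preserving affine
maps
\[
 \Phi_{p,t}(x,y)=p+\theta^4\,(x\,t+\theta y\,t^\perp),\qquad
 \Psi(x,y)=\frac{(x,\theta y)}{2L}.
\]
Our point sets are
\[
 U_0=\{(0,0)\},\qquad
 U_{j+1}=\bigcup_{\text{flags }(p,t)}\Psi\bigl(\Phi_{p,t}(U_j)\bigr).
\]
They depend only on $K$ and $j$, and they lie in $[-1,1]^2$.

Return to $G$ and its pieces. Represent the forest of trunks by main intervals.
Give each trunk the stem or grove flag of its interval, according to its part.
Give each left or right bush the flag of the left or right companion of its
trunk's interval. These intervals represent $Q$, so Lemma~\ref{lem:stretch}
draws $Q$ on the scaffold. The \emph{direction} of a river at a piece is the
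direction in which its segment or ray leaves that piece in this drawing.

\begin{lemma}\label{lem:sides}
For a piece with flag $(p,t)$, put a river on the north side if its direction
is strictly to the left of $t$, on the east side if its direction is that of
$t$, and on the south side if it is strictly to the right. This accounts for
all rivers and makes the piece a patch. The east side is empty for a trunk, and
it is the parent river for a bush.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:stretch} and~\ref{lem:quotient}(a), the three sides are
consecutive lists in the right clockwise order. We identify them and check that
they are tidy. Recall that left arcs of $Q$ point to the upper left or straight
up, and right arcs point to the lower right or straight right.

Consider a stem trunk at height $y$. Its axis has slope $By$, so its left arcs
are above the axis, and its right arcs and any south stub are below. Its
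parent, if any, is above the axis, which has negative height at the parent's
abscissa. Its right bush has height $By$ and is below the axis. Its other
children have height at least $B^3y$ and are above it. In the numbering used
for stems, the north and south sides are therefore $1,2,3,4$ and $5,6$, or else
$2,3,4$ and $5,6,1$. These are tidy.

Consider a grove trunk at height $y$. Its axis has slope $-y$. It passes below
every higher scaffold point and every scaffold point to the right, and above
every point to the lower left. A north or east ray is above it, and a south ray
is below it. In the numbering used for groves, the north side is $2,3,4$ and
the south side is~$1$. These are tidy.

For a bush, $t$ points to the lower left, exactly at its trunk. So the north
side consists of its right arcs, the east side is its parent river, and the
south side consists of its left arcs. These are tidy by
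Lemma~\ref{lem:pockets}.
\end{proof}

\begin{lemma}\label{lem:induction}
Every patch with at most $K^j$ vertices has a good drawing on $U_j$.
\end{lemma}

\begin{proof}
This is clear for $j=0$. Assume it for $j$. By Lemma~\ref{lem:encode}, it
suffices to draw an arc forest $G$ with at most $K^{j+1}$ vertices whose
consecutive siblings are joined. Split $G$ as above, with $m=K^j$. By
Lemma~\ref{lem:sides} and induction, each piece has a good drawing on $U_j$.
Apply to it the map $\Phi_{p,t}$ of its flag, and draw the edges between pieces
as segments.

We will show that the result is a drawing, and that it satisfies (G1)--(G3) for
the narrow cones
\[
 C'_N=\{|x|\le\theta y\},\qquad C'_E=\{|y|\le\theta x\},\qquad C'_S=-C'_N .
\]
This is enough, because $\Psi$ takes these cones to $C_N,C_E,C_S$ and takes the
vertices into $U_{j+1}$. Define a \emph{link} to be an edge between two pieces,
or a ray from a terminal of side $s$ of $G$ with its direction in $C'_s$. Each
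link belongs to a river.

\emph{Links stay in the cones of their pieces.}
The vectors $t$ and the directions of the rivers are given by integer vectors
of length at most $2L$. So any two of them are parallel, or their lines make an
angle of at least $1/(4L^2)$. Each piece lies within distance $4L\theta^4$ of
its scaffold point. Thus the direction of a link differs from that of its river
by at most $16L\theta^4<\theta^3/2$ if it is an edge, and by at most $\theta$
if it is a ray. The linear part of $\Phi_{p,t}$ maps $C_N$ onto the directions
to the left of $t$ that make an angle of at least $\arctan\theta$ with the
axis. It maps $C_S$ onto their opposites, and $C_E$ onto the directions within
$\arctan\theta^3$ of $t$. Links on the east side of a piece are edges. Hence,
at each of its endpoints, a link lies in the image of the cone of that
terminal. By (G1) for the piece, it meets the piece only at that endpoint.

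\emph{Unrelated objects stay apart.}
Disjoint points, segments and rays in the drawing of $Q$ are at distance at
least $1/(2L)$, because the scaffold is integral. Within the box $[-5L,5L]^2$,
every link is at distance less than $1/(4L)$ from the segment or ray of its
river. Outside this box there are only rays. There, the north, east and south
rays lie in the disjoint regions $y>|x|$, $x>|y|$ and $-y>|x|$. So different
pieces are disjoint, and a link avoids every piece at which it does not end.
Also, two links whose rivers have no piece in common are disjoint, unless they
are rays of the same side of $G$. Such pairs of rays are allowed to meet.

\emph{Links at a common piece do not cross.}
Let $f$ and $f'$ be distinct links, not both rays of the same side of $G$, that
leave a piece $X$ at vertices $v$ and $v'$. If they are on different sides of
$X$, then (G2) for $X$ shows that they meet at most in a common endpoint.
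Suppose they are on the same side, with $f$ first. Direct the line of $f$ away
from $v$. By Observation~\ref{obs:right}, either $v'=v$ or $v'$ is strictly to
the right of this line.

If the rivers of $f$ and $f'$ differ, their directions are distinct and lie
strictly on the same side of the axis. So the direction of $f'$ is obtained
from that of $f$ by a clockwise turn through an angle in $(0,\pi)$. Then all of
$f'$, except possibly $v'$, is strictly to the right of the line.

If the rivers are the same, then $f=vw$ and $f'=v'w'$ are edges to one piece
$Y$. They are on the same side of $Y$, where $f'$ comes first by
Lemma~\ref{lem:quotient}(b). Apply Observation~\ref{obs:right} at $Y$, with the
direction $v-w$. It shows that either $w'=w$ or $w'$ is strictly to the right
of the line directed from $v$ to $w$. We cannot have both $v'=v$ and $w'=w$. So
again $f$ and $f'$ meet at most in a common endpoint.

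We have shown that $G$ is drawn without crossings. Since a cone is the union of
its rays, we have also shown (G1) and (G2).

\emph{The terminals are in order.}
Take two terminals of one side of $G$. If they are in different pieces, then
by Lemma~\ref{lem:quotient}(c) these pieces come in the same order on that side
of $Q$. The relevant coordinates of their scaffold points differ by at least
$1$, with the sign required by (G3). If they are in the same piece, their stubs
are in one river, and they have the same order in the piece as in $G$. Then
(G3) follows from Observation~\ref{obs:right} for the piece, applied with the
direction of that river.
\end{proof}

\subsection{Putting it Together}

Lemma~\ref{lem:induction} gives the following trade-off.

\begin{theorem}\label{thm:tradeoff}
For all integers $n\ge2$ and $1\le h\le\log n$, there is a universal point set
for $n$-vertex planar graphs that has $n\,2^{O(\sqrt{h\log n})}$ points and
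integer coordinates of $O(n^{2/h}\log n)$ bits. The implied constants are
absolute.
\end{theorem}

\begin{proof}
Let $K=\lceil n^{1/h}\rceil$. Then $2\le K\le2n^{1/h}$ and
$h\log K\le2\log n$. A planar graph is a patch without stubs, so $U_h$ is
universal by Lemma~\ref{lem:induction}. Its size is at most
\[
 (4M)^h=K^h\,2^{O(h\sqrt{\log K})}=n\,2^{O(\sqrt{h\log n})}.
\]
The coefficients of each map $\Psi\circ\Phi_{p,t}$ are integer multiples of
$1/D$, where $D=2L\theta^{-6}=2L^{25}$. So $D^hU_h$ consists of integer points
in $[-D^h,D^h]^2$. Finally, $\log D=O(M\log M)=O(K^2\log K)$, and hence
$h\log D=O(n^{2/h}\log n)$.
\end{proof}

Taking $h=\lceil\delta\varepsilon^2\log n\rceil$, for a small absolute constant
$\delta>0$, gives our main result.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1]$ there is a constant
$c=2^{O(1/\varepsilon^2)}$ such that, for all $n\ge2$, the $n^c\times n^c$
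integer grid contains a set of $O(n^{1+\varepsilon})$ points on which every
$n$-vertex planar graph has a straight-line drawing without crossings.
\end{theorem}

Taking $h=\lceil2\log n/\log g(n)\rceil$ instead, for large $n$, removes the
$\varepsilon$.

\begin{corollary}\label{cor:almost}
For every function $g(n)\to\infty$, there are universal sets of $n^{1+o(1)}$
points whose integer coordinates have $O(g(n)\log n)$ bits.
\end{corollary}

\section{Application to Drawing with a Prescribed Outer Face}

The \emph{resolution} of a drawing is the least distance from a vertex to
another vertex or to a non-incident edge. Chambers {\it et al.}~\cite{cegl}
draw a triangulation inside a given triangle of least altitude $d$ with
resolution $\Omega(d/n^3)$. At the cost of a larger exponent, we can also
confine the vertices to a small set that does not depend on the graph.

\begin{corollary}\label{cor:outer}
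Fix $\varepsilon\in(0,1]$. Every triangle $P$ of least altitude $d$ contains a
set $U$ of $O(n^{1+\varepsilon})$ points with the following property. For every
$n$-vertex plane triangulation, and every bijection from its outer vertices to
the corners of $P$, there is a drawing on $U$ that extends the bijection and
has resolution $d/n^{O(1)}$.
\end{corollary}

\begin{proof}
Let $U_h$ and $\eta$ be as chosen for Theorem~\ref{thm:main}, and let
$R=3/\eta$. The triangle with corners $N=(-2,R)$, $E=(R,0)$ and $S=(-2,-R)$
contains $[-1,1]^2$ in its interior. Fix an affine map of this triangle onto
$P$, and let $U$ be the image of $U_h\cup\{N,E,S\}$.

Name the outer vertices of the triangulation $N,E,S$ according to the
bijection. Reflect the embedding, if necessary, so that this order is
clockwise. Deleting these vertices leaves a patch whose three sides are the
edges to them. Take a good drawing of it on $U_h$. Each corner lies in the cone
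of every terminal of its side, so by (G1) and (G2) the deleted edges can be
restored without crossings.

After scaling by $D^h$, this is a drawing with integer coordinates and diameter
$\Delta=n^{O(1)}$, so its resolution is at least $1/\Delta$. The affine map from
the scaled triangle onto $P$ multiplies every distance by at least $d/\Delta$,
since $P$ has width at least $d$ in every direction. The final resolution is at
least $d/\Delta^2$.
\end{proof}

\section{Conclusion and Open Problems}

We have shown that exponential area is not the price of a small universal point
set: a polynomial grid contains one with $O(n^{1+\varepsilon})$ points, for any
fixed $\varepsilon>0$. The degree of our polynomial is large, and it grows as
$\varepsilon$ decreases. We do not know whether a single polynomial grid
contains a universal set of $n^{1+o(1)}$ points. Corollary~\ref{cor:almost}
misses this by an arbitrarily slowly growing factor in the number of bits. At
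the other extreme, it would be interesting to know whether an $O(n)\times O(n)$
grid contains a universal set of subquadratic size.

In addition, Corollary~\ref{cor:outer} treats only a triangular outer face.
Another open problem is to extend it to arbitrary convex polygons with vertices
along their sides. This would give small universal sets for the polygonal
schemas of graphs of higher genus that are drawn in~\cite{dgk,cegl}.

\begin{thebibliography}{99}

\bibitem{bcde}
M.~J. Bannister, Z.~Cheng, W.~E. Devanny, and D.~Eppstein.
Superpatterns and universal point sets.
{\em J. Graph Algorithms Appl.} 18(2):177--209, 2014.

\bibitem{brandenburg}
F.~J. Brandenburg.
Drawing planar graphs on $\frac89n^2$ area.
{\em Electron. Notes Discrete Math.} 31:37--40, 2008.

\bibitem{cegl}
E.~W. Chambers, D.~Eppstein, M.~T. Goodrich, and M.~L\"offler.
Drawing graphs in the plane with a prescribed outer face and polynomial area.
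{\em J. Graph Algorithms Appl.} 16(2):243--259, 2012.

\bibitem{ccc}
A.~Choi, M.~Chrobak, and K.~Costello.
An $\Omega(n^2)$ lower bound for random universal sets for planar graphs.
arXiv:1908.07097, 2019.

\bibitem{cghkl}
R.~C.-N. Chuang, A.~Garg, X.~He, M.-Y. Kao, and H.-I. Lu.
Compact encodings of planar graphs via canonical orderings and multiple
parentheses.
{\em Proc. 25th ICALP}, pp.~118--129, 1998.

\bibitem{topp}
E.~D. Demaine, J.~S.~B. Mitchell, and J.~O'Rourke, editors.
Problem 45: Smallest universal set of points for planar graphs.
{\em The Open Problems Project}.

\bibitem{dlt}
D.~Dolev, F.~T. Leighton, and H.~Trickey.
Planar embedding of planar graphs.
{\em Advances in Computing Research} 2:147--161, 1984.

\bibitem{dgk}
C.~A. Duncan, M.~T. Goodrich, and S.~G. Kobourov.
Planar drawings of higher-genus graphs.
{\em Proc. 17th Int. Symp. Graph Drawing}, LNCS 5849, pp.~45--56, 2010.

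\bibitem{dpp}
H.~de~Fraysseix, J.~Pach, and R.~Pollack.
How to draw a planar graph on a grid.
{\em Combinatorica} 10(1):41--51, 1990.

\bibitem{ft}
R.~Fulek and C.~D. T\'oth.
Universal point sets for planar three-trees.
{\em J. Discrete Algorithms} 30:101--112, 2015.

\bibitem{gordon}
T.~Gordon.
Almost linear universal point sets for planar graphs.
arXiv:2609.10916, 2026.

\bibitem{sss}
M.~Scheucher, H.~Schrezenmaier, and R.~Steiner.
A note on universal point sets for planar graphs.
{\em J. Graph Algorithms Appl.} 24(3):247--267, 2020.

\bibitem{schnyder}
W.~Schnyder.
Embedding planar graphs on the grid.
{\em Proc. 1st ACM-SIAM Symp. Discrete Algorithms}, pp.~138--148, 1990.

\bibitem{tutte}
W.~T. Tutte.
How to draw a graph.
{\em Proc. London Math. Soc.} 13:743--768, 1963.

\end{thebibliography}

\end{document}
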